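# Diffusion under time-dependent resetting with an unknown target distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a Brownian searcher that may be returned to its starting point at arbitrary times, deterministic or random, but does not know the distance $L$ to the target. We ask how closely its mean first passage time can approach the optimum available when $L$ is known. For a spherical target in dimension $d\ge2$ we solve this problem exactly as $L\to\infty$. The smallest possible ratio of the two times is an explicit constant. It is attained by threshold resetting with a period that grows with the elapsed time $s$ as $s^{2/d}$ (as $s/\ln s$ for $d=2$), and the optimal period is unique to leading order. Any rate that depends only on the time since the last reset gives an unbounded ratio. In one dimension we derive a lower bound valid for all protocols, and show that geometrically growing thresholds give a mean time below $1.83\,L^2/D$ for every $L$. The best scale-free Poissonian rate gives $1.97\,L^2/D$.

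## I. Introduction

A random search can often be shortened by abandoning it and starting again. The standard example is diffusion on a line. The mean first passage time (MFPT) to a target at distance $L$ is infinite, but it becomes finite when the particle is reset at a constant rate [1,2].

Pal, Kundu and Evans [3] allowed the rate to depend on the time since the last reset. They showed that a threshold function, which resets the particle with a fixed period, is locally optimal. Its MFPT is $1.336\,L^2/D$, where $D$ is the diffusion constant. The threshold is now known to be globally optimal [4–6], and periodic resetting has also been studied in two and three dimensions [7,8].

The optimal period is proportional to $L^2/D$, so it is available only to a searcher who knows how far away the target is. Several ways around this difficulty have been proposed:

- Luby, Sinclair and Zuckerman [4] constructed a schedule that works for any completion time distribution, at the cost of a logarithmic factor.
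- Evans and Ray [9] averaged over the target position and found the target distribution for which a given waiting time law extremizes the MFPT. They pointed to rates depending on the absolute time as a further direction.
- Kuśmierz and Toyoizumi [10] used the rate $\alpha/s$, where $s$ is the time since the search began. In one dimension this gives approximately $1.97\,L^2/D$ for every $L$, at $\alpha\approx3.5$.
- Geometrically growing periods were used in computer science by Walsh [11]. Belan [12] introduced them for first passage problems and speculated that they may have optimal features.

To our knowledge, these works leave open which protocol is best for a diffusing particle when $L$ is unknown, and how much the ignorance of $L$ must cost.

In this paper we optimize over all protocols that do not observe the position of the particle. Section II defines the problem, and Sec. III gives the survival probability for a distant target in $d\ge2$.

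Does the threshold remain optimal? In Sec. IV we prove that for $d\ge2$ it does, provided that its period grows at a particular speed. The MFPT then exceeds the known-distance optimum by the factor $C_d$ in Eq. (11), with $C_2\approx1.37$ and $C_3\approx1.25$. No protocol does better, and no protocol in the class of Refs. [3,9] achieves any finite factor.

What happens on the line? In Sec. V we bound the optimum from both sides by explicit integrals associated with geometric thresholds. Both bounds evaluate to about $1.79\,L^2/D$. They are not equal, and we do not prove exact optimality in $d=1$.

Two ingredients of our method are classical. Linearizing an exponential detection law goes back to Koopman's theory of search effort [13], and averaging over scales is familiar from minimax search games [14]. Here they are combined with a log-concavity property of Brownian hitting times, which turns a stationarity condition into a global inequality. The new numerical values were evaluated by hand, as described in Appendix B.

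## II. The model

A particle diffuses in $\mathbb R^d$ from the origin. For $d=1$ the target is a point at distance $L$. For $d\ge2$ it is a ball of fixed radius $a$ whose centre is at distance $L>a$. We label the target by the time scale $\lambda=L^2/4D$.

Let $q_\lambda(t)$ be the survival probability without resetting, and put
$$p_\lambda=1-q_\lambda,\qquad g_\lambda=-\ln q_\lambda,\qquad m_\lambda(t)=\int_0^tq_\lambda(t')\,dt'.$$

A *protocol* is a possibly random set of epochs at which the particle returns instantaneously to the origin. The epochs are independent of the Brownian noise, and every compact subinterval of $(0,\infty)$ contains finitely many of them. This covers rates that depend on the time since the last reset, on the absolute time, or on the number of resets.

The epochs divide time into *runs* $I$. Given the epochs, the survival probability at time $s$ is $e^{-\Lambda(s)}$, and the MFPT is $T(\lambda)$, where
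$$\Lambda(s)=\sum_I g_\lambda\big(|I\cap(0,s)|\big),\qquad T(\lambda)=\mathbb E\int_0^\infty e^{-\Lambda(s)}ds.\tag{1}$$
Here $\mathbb E$ averages over the epochs.

### A. Recap of a known distance

Let run $k$ have length $t_k$, and let $Q_k$ be the survival probability at its start. Then $T=\mathbb E\sum_kQ_km_\lambda(t_k)$, while $\sum_kQ_kp_\lambda(t_k)=1$ almost surely whenever $T$ is finite. Hence [4–6]
$$T(\lambda)\ge T^*(\lambda)=\inf_{t>0}\frac{m_\lambda(t)}{p_\lambda(t)}.\tag{2}$$
The ratio on the right is the MFPT for a threshold with period $t$. For $d=1$ one has $T^*=5.34354\ldots\lambda$ [3].

### B. Unknown distance

We now require one protocol to serve for all $L$, and define
$$C_d=\inf_{\rm protocols}\ \limsup_{\lambda\to\infty}\frac{T(\lambda)}{T^*(\lambda)}.\tag{3}$$

We shall use two tools. The first is the tangent inequality
$$e^{-F}\ge e^{-H}(1+H-F).\tag{4}$$

The second is the class $\mathcal L$ of positive functions $F(u)$ on $(0,\infty)$ for which $\ln F$ is concave in $\ln u$. Such a function is unimodal, and each of its stationary points is a global maximum. The class contains all powers and is closed under products.

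Prékopa's theorem [15] states that integrating a log-concave function over some of its variables leaves a log-concave function. Applied in logarithmic variables, it shows that for $F,G\in\mathcal L$ the functions
$$\int_0^uF(v)\,dv,\qquad\int_u^\infty F(v)\,dv,\qquad\int_0^\infty F(v)\,G(uv^\alpha)\,dv$$
belong to $\mathcal L$ whenever they are finite.

## III. Survival probability for a distant target

In this section and the next, $d\ge2$. Put $\nu=d/2-1$ and $\lambda_0=a^2/4D$, and define
$$N(\lambda)=\begin{cases}\ln(\lambda/\lambda_0),&d=2,\\ \Gamma(\nu)(\lambda/\lambda_0)^\nu,&d\ge3,\end{cases}\qquad\Theta=\lambda N(\lambda).\tag{5}$$
A run of length of order $\lambda$ succeeds with probability of order $1/N$, so $\Theta$ is the time scale of the whole search. The scaling functions are
$$h(u)=\int_0^ux^{-d/2}e^{-1/x}dx=\Gamma(\nu,1/u),\qquad f(u)=\frac{h(u)}u.\tag{6}$$
Both belong to $\mathcal L$. The function $f$ vanishes at $0$ and $\infty$, and we denote its maximum by $f_{\max}$.

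Appendix A shows that for every fixed $Y$, as $\lambda\to\infty$,
$$\sup_{0<t\le Y\Theta}\Big|\frac{\Theta\,g_\lambda(t)}t-f(t/\lambda)\Big|\to0,\qquad p_\lambda(Y\Theta)\to0.\tag{7}$$
Consequently $m_\lambda(t)\sim t$ and $p_\lambda(t)\sim g_\lambda(t)$, uniformly for $t\le Y\Theta$. For $t>Y\Theta$ we have $p_\lambda(t)/m_\lambda(t)\le1/m_\lambda(Y\Theta)$. Taking $Y>1/f_{\max}$ gives
$$T^*(\lambda)\sim\Theta/f_{\max}.\tag{8}$$

Now let $\ell(s)\in(0,\infty]$ be the full length of the run in progress at time $s$. We claim that
$$\Lambda(y\Theta)=\int_0^yf\big(\ell(v\Theta)/\lambda\big)\,dv+o(1),\tag{9}$$
uniformly in $y\le Y$ and *uniformly over all sets of epochs*.

For the completed runs, whose lengths sum to at most $Y\Theta$, this follows from (7). The unfinished run contributes at most $g_\lambda(Y\Theta)=o(1)$ to the left side. Its contribution to the integral is at most $f_{\max}/\sqrt N$ if its length is below $\lambda\sqrt N$, and at most $Y\sup_{u\ge\sqrt N}f(u)$ otherwise. Both bounds vanish, which proves (9).

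## IV. Optimal resetting protocol for $d\ge2$

Let $\mu(s)$ be the inverse of the function $\Theta(\lambda)$. Explicitly,
$$\mu(s)\sim\frac{s}{\ln(s/\lambda_0)}\quad(d=2),\qquad\mu(s)=\lambda_0\Big(\frac s{\Gamma(\nu)\lambda_0}\Big)^{2/d}\quad(d\ge3).$$
In both cases $\mu(vs)/\mu(s)\to v^{2/d}$ as $s\to\infty$, uniformly for $v$ in compact subsets of $(0,\infty)$. For $c>0$ define
$$H_c(y)=\int_0^yf(cv^{2/d})\,dv,\qquad\mathcal T(c)=\int_0^\infty e^{-H_c(y)}dy.\tag{10}$$

Our main result is
$$\boxed{\,C_d=f_{\max}\,\min_{c>0}\mathcal T(c)\,}\tag{11}$$
The minimizer $c^*$ is unique, and the infimum in (3) is attained by the deterministic epochs
$$s_{k+1}=s_k+c\,\mu(s_k)\tag{12}$$
with $c=c^*$ and any $s_1>\Theta(\lambda_0)$. Each run therefore follows the threshold rule of Ref. [3], with a threshold that is raised after every reset. We prove these statements in the next three subsections.

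### A. Growing thresholds

Consider (12) for any $c>0$. The run lengths $t_k=c\mu(s_k)$ satisfy $t_k/s_k=c/N(\mu(s_k))\to0$. Thus $\ell(s)\sim c\mu(s)$, and $\ell(v\Theta)/\lambda\to cv^{2/d}$ for each $v>0$. Equation (9) and bounded convergence give $\Lambda(y\Theta)\to H_c(y)$.

To integrate over $y$ we need a tail bound. For large $\lambda$, every run starting at $s_k\ge Y\Theta$ has $t_k\ge\frac12cY^{2/d}\lambda$, and so
$$\frac{g_\lambda(t_k)}{t_k/s_k}\ge\frac1c\,p_\lambda\big(\tfrac12cY^{2/d}\lambda\big)\,N\big(\mu(Y\Theta)\big)\longrightarrow\frac1c\,h\big(\tfrac12cY^{2/d}\big)\,Y^{1-2/d}.$$
The limit is unbounded in $Y$; for $d=2$ this is because $h$ is unbounded. Fix $Y$ so that it exceeds 2.

For large $\lambda$, all these runs then satisfy $g_\lambda(t_k)\ge2\ln(s_{k+1}/s_k)$. Since $s_{k+1}\le2s_k$ for large $k$, it follows that $e^{-\Lambda(y\Theta)}\le\min\{1,(4Y/y)^2\}$. Dominated convergence yields
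$$T(\lambda)/\Theta\to\mathcal T(c).$$
Together with (8), this proves that $C_d$ is at most the right side of (11).

### B. From a stationary point to a global maximum

Observe that
$$yH_c'(y)=c^{-1}y^{1-2/d}h(cy^{2/d})$$
increases to infinity with $y$. Hence $e^{-H_c}$ belongs to $\mathcal L$ and decays faster than any power, locally uniformly in $c$. Since $uf'(u)=h'(u)-f(u)$ is bounded, we may differentiate $\mathcal T$ under the integral sign.

As $c\to0$ or $c\to\infty$ we have $H_c(y)\to0$, so $\mathcal T(c)\to\infty$ by Fatou's lemma. A minimizer $c^*$ therefore exists. Put
$$H=H_{c^*},\qquad w=e^{-H},\qquad W(v)=\int_v^\infty w(y)\,dy,$$
and define
$$J(c)=\int_0^\infty w(y)H_c(y)\,dy=\int_0^\infty W(v)\,f(cv^{2/d})\,dv.\tag{13}$$

By Prékopa's theorem $W$, and then $J$, belong to $\mathcal L$. Moreover $J'(c^*)=-\mathcal T'(c^*)=0$. Thus $c^*$ is a global maximum of $J$.

The maximum is strict. The representation $f(u)=u^{-d/2}\int_1^\infty x^{\nu-1}e^{-x/u}dx$ shows that $f$ is analytic in the sector $|\arg u|<\pi/4$, with $|f|\le2^{d/4}f_{\max}$ there. So $J$ is analytic. Since it vanishes at $0$ and $\infty$, it cannot be constant on an interval. Therefore
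$$J(c)<J(c^*)\quad\text{for }c\ne c^*.\tag{14}$$
Inequality (4) gives $\mathcal T(c)\ge\mathcal T(c^*)+J(c^*)-J(c)$, so $c^*$ is the only minimizer of $\mathcal T$.

### C. Lower bound for an arbitrary protocol

Fix any set of epochs. In (1) restrict the integral to $s\le Y\Theta$, insert (9), and apply (4) with the function $H$ just defined. We have $\int_0^\infty w(1+H)\,dy=\mathcal T(c^*)+J(c^*)$, and $Y$ is arbitrary. Hence
$$\frac1\Theta\int_0^\infty e^{-\Lambda(s)}ds\ge\mathcal T(c^*)+J(c^*)-R(\Theta)-o(1),\tag{15}$$
where
$$R(\Theta)=\int_0^\infty W(v)\,f\Big(\frac{\ell(v\Theta)}{\mu(\Theta)}\Big)dv.$$
The error is uniform over the epochs.

For a single distance, $R$ can exceed $J(c^*)$, since the epochs may be tuned to that distance. We show that this cannot happen on average over scales. For a fixed large $S_0$, write
$$\langle X\rangle_S=\frac1{\ln(S/S_0)}\int_{S_0}^SX(s)\,\frac{ds}s,\qquad c(s)=\frac{\ell(s)}{\mu(s)}.$$

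Since $W$ is integrable and $f$ is bounded, restricting $v$ to $[\delta,1/\delta]$ changes $R$ and $J$ by amounts that vanish uniformly as $\delta\to0$. For each such $v$, substitute $s=v\Theta$ in $\langle R\rangle_S$. The logarithmic limits of integration move by at most $\ln(1/\delta)$, which is negligible as $S\to\infty$.

After this substitution the argument of $f$ is $c(s)\mu(s)/\mu(s/v)$. As $f$ is uniformly continuous in $\ln u$, we may replace this argument by $c(s)v^{2/d}$, with an error that vanishes uniformly as $s\to\infty$. Letting $S\to\infty$ and then $\delta\to0$ gives
$$\langle R\rangle_S=\big\langle J(c(s))\big\rangle_S+o(1),\tag{16}$$
where $J(\infty)=0$.

All the errors are uniform over the epochs, so we may average over them. For every protocol we obtain
$$\Big\langle\frac T\Theta\Big\rangle_S\ge\mathcal T(c^*)+\Big\langle\mathbb E\big[J(c^*)-J(c(s))\big]\Big\rangle_S-o(1).\tag{17}$$
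The second term is nonnegative by (14). Thus $\limsup T/\Theta\ge\mathcal T(c^*)$, and with (8) this completes the proof of (11). The bound holds for the logarithmic average over distances as well as for the worst distance.

Equation (17) also identifies the optimal behaviour. If a protocol attains $C_d$, the second term must vanish as $S\to\infty$. By (14) and unimodality, for every $\epsilon>0$,
$$\Big\langle\mathrm{Prob}\Big[\Big|\frac{\ell(s)}{c^*\mu(s)}-1\Big|>\epsilon\Big]\Big\rangle_S\to0.\tag{18}$$
Outside a negligible fraction of logarithmic time, the run lengths must therefore be deterministic to leading order and agree with (12).

Appendix B gives $C_2\approx1.37$ and $C_3\approx1.25$, with $c^*\approx0.78$ in both cases.

The cost disappears in high dimension. Let $u_*$ maximize $f$. Since $h$ increases, $f(u)\ge f_{\max}u_*/u$ for $u\ge u_*$. Choosing $c=u_*(f_{\max}/\eta)^{2/d}$ with $\eta>0$ gives
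$$1\le C_d\le\eta+\int_\eta^\infty\exp\Big[-\int_\eta^y(\eta/v)^{2/d}dv\Big]dy.$$
The right side tends to $1+\eta$ as $d\to\infty$. As $\eta$ is arbitrary, $C_d\to1$.

### D. Rates depending only on the time since the last reset

Suppose that the runs are independent copies of a random time $\tau$. Then $T=\mathbb E\,m_\lambda(\tau)/\mathbb E\,p_\lambda(\tau)$ [3,5]. We show that
$$\limsup_{\lambda\to\infty}T(\lambda)/T^*(\lambda)=\infty\tag{19}$$
for every law of $\tau$.

Fix an integer $n$, and choose $U>1$ so that $f<1/n$ outside $(1/U,U)$. Put $M(x)=\mathbb E[\tau;\,\tau\le x]$. We use (7) for $\tau\le n\Theta$, and $p_\lambda(\tau)\le m_\lambda(\tau)/m_\lambda(n\Theta)$ for $\tau>n\Theta$. This gives
$$\frac\Theta T\le\frac1n+f_{\max}\frac{M(U\lambda)-M(\lambda/U)}{M(n\Theta)}+o(1),$$
where the fraction is read as zero if its denominator vanishes.

Apply this at the $n$ scales $\lambda U^{2j}$, $0\le j<n$. The windows in the numerator are disjoint. For large $\lambda$ they all lie below $\Theta(\lambda)$, because $N\to\infty$. At one of these scales the fraction is therefore at most $1/n$. Thus $\liminf\Theta/T\le(1+f_{\max})/n$ for every $n$, which proves (19).

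## V. Search in one dimension

On the line a single run succeeds with probability of order one, so (9) is not available. We use instead the exact survival probability $q_\lambda(t)=q(t/\lambda)$, where $q(u)=\mathrm{erf}(1/\sqrt u)$. Put $g=-\ln q$, $\gamma=g'$ and $m(u)=\int_0^uq$. Direct differentiation gives
$$u\gamma(u)=\Big[2\int_0^1e^{(1-x^2)/u}dx\Big]^{-1}.\tag{20}$$
The integral decreases with $u$, and by Hölder's inequality it is log-convex in $\ln u$. Hence $\gamma\in\mathcal L$ and $g$ is convex in $\ln u$. Also, $\gamma$ is bounded and $\gamma(0+)=0$.

If $A(s)$ is the time since the start of the current run, Eq. (1) becomes
$$\Lambda(y\lambda)=\int_0^y\gamma\big(A(v\lambda)/\lambda\big)\,dv.$$

### A. Geometric thresholds

Take the epochs $\rho^{k+\xi}$, $k\in\mathbb Z$, in any unit of time, with $\rho=e^b>1$ and $\xi$ uniform on $[0,1)$. As for the rate $\alpha/s$, the resets accumulate at $s=0$. Summing over runs and averaging over $\xi$ gives, for every $\lambda$,
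$$\frac T\lambda=\mathcal T_+(b)=\frac1b\int_0^\infty m(u)\prod_{j\ge1}q(u\rho^{-j})\,\frac{du}u.\tag{21}$$
Appendix B shows that $\mathcal T_+(\ln1.6)<7.32$, that is, $T<1.83\,L^2/D$.

For this protocol $A(s)/s=\theta(\sigma)=1-e^{-\sigma}$, with $\sigma$ uniform on $[0,b]$. Define
$$\bar H_b(y)=\mathbb E\Lambda(y\lambda)=\frac1b\int_0^b\frac{g(\theta(\sigma)y)}{\theta(\sigma)}\,d\sigma,\qquad\mathcal T_-(b)=\int_0^\infty e^{-\bar H_b(y)}dy.\tag{22}$$
Thus $\mathcal T_+$ integrates $\mathbb Ee^{-\Lambda}$, whereas $\mathcal T_-$ integrates $e^{-\mathbb E\Lambda}$.

### B. Lower bound for an arbitrary protocol

We now show that $\mathcal T_-$, although built from geometric thresholds, bounds all protocols. There is a finite constant $B$ such that every protocol satisfies
$$\int_{\lambda_1}^{\lambda_2}\frac{T(\lambda)}\lambda\,\frac{d\lambda}\lambda\ge\min_b\mathcal T_-(b)\,\ln\frac{\lambda_2}{\lambda_1}-B\tag{23}$$
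for all $0<\lambda_1<\lambda_2$.

First note that $\bar H_b(y)\ge b^{-1}\int_0^{\theta(b)y}g(u)\,du/u$ and that $g(u)\to\infty$. So $e^{-\bar H_b}$ decays faster than any power, locally uniformly in $b$. We have $\bar H_b\to0$ as $b\to0$, and $\bar H_b\to g$ as $b\to\infty$. In both limits $\mathcal T_-\to\infty$ by Fatou's lemma, so there is a minimizer $b^*$.

Now set $H=\bar H_{b^*}$, define $w$ and $W$ from it as before, and put
$$J(\theta)=\int_0^\infty w(y)\frac{g(\theta y)}\theta\,dy=\int_0^\infty W(v)\gamma(\theta v)\,dv,\qquad k(\sigma)=J(\theta(\sigma)).\tag{24}$$
Since $H$ is convex in $\ln y$, the functions $w$, $W$ and $J$ belong to $\mathcal L$. Thus $k$ is continuous, bounded and unimodal, with $k(0+)=0$.

Let
$$\kappa=\int_0^\infty wH\,dy=\frac1{b^*}\int_0^{b^*}k(\sigma)\,d\sigma.$$
We have $b\,\partial_b\bar H_b=g(\theta(b)y)/\theta(b)-\bar H_b$, which is bounded by a multiple of $y$. The condition $\mathcal T_-'(b^*)=0$ therefore reads $k(b^*)=\kappa$.

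The function $k$ starts below its mean $\kappa$ on $(0,b^*)$, so it exceeds $\kappa$ somewhere in that interval. By unimodality, $k-\kappa$ is first nonpositive, then nonnegative up to $b^*$, and nonpositive afterwards. Its integral over $(0,b^*)$ vanishes. Hence
$$\int_0^b(k-\kappa)\,d\sigma\le0\quad\text{for all }b>0,\qquad k(\sigma)\le\kappa\quad\text{for }\sigma\ge b^*.\tag{25}$$

Fix any set of epochs. Inequality (4) gives
$$\frac1\lambda\int_0^\infty e^{-\Lambda(s)}ds\ge\mathcal T_-(b^*)+\kappa-R(\lambda),\qquad R(\lambda)=\int_0^\infty W(s/\lambda)\,\gamma\big(A(s)/\lambda\big)\frac{ds}\lambda.\tag{26}$$
Changing the order of integration, we find
$$\int_{\lambda_1}^{\lambda_2}R\,\frac{d\lambda}\lambda=\int_0^\infty\frac{ds}s\int_{s/\lambda_2}^{s/\lambda_1}W(v)\,\gamma\Big(\frac{A(s)}sv\Big)dv.$$
The range $s<\lambda_1$ contributes at most $W(0)\max\gamma$. The range $s>\lambda_2$ contributes at most $\max\gamma\int_1^\infty W(v)\ln v\,dv$. In the remaining range the inner integral is at most $J(A(s)/s)$.

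On a run starting at $s_0>0$, substitute $\sigma=\ln(s/s_0)$, so that $J(A/s)\,ds/s=k(\sigma)\,d\sigma$. By (25), a run starting in $[\lambda_1,\lambda_2]$ contributes at most $\kappa$ times its logarithmic length, even if it is cut off at $\lambda_2$.

The run already in progress at $\lambda_1$ exceeds this allowance by at most $b^*\max k$. If that run began at $s=0$ there is no excess, since $J(1)\le\kappa$. Therefore
$$\int_{\lambda_1}^{\lambda_2}R\,\frac{d\lambda}\lambda\le\kappa\ln\frac{\lambda_2}{\lambda_1}+B,$$
with $B$ independent of the epochs and of $\lambda_1,\lambda_2$. Inserting this in (26) and averaging over the epochs proves (23).

Letting $\lambda_2\to\infty$ with $\lambda_1$ arbitrarily large, and using (21), we arrive at
$$\min_b\mathcal T_-(b)\le\inf_{\rm protocols}\ \limsup_{\lambda\to\infty}\frac{T(\lambda)}\lambda\le\inf_b\mathcal T_+(b).\tag{27}$$
The two ends differ only through the fluctuations of $\Lambda$ with the phase $\xi$. The quadratures in Appendix B give about $7.15$ and $7.16$, both near $\rho=1.6$. These values correspond to $T\approx1.79\,L^2/D$ and $C_1\approx1.34$.

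## VI. Conclusions

We have optimized time-dependent resetting for a searcher that does not know the distance to its target. For $d\ge2$, threshold resetting remains globally optimal for distant targets once its period grows according to (12). The exact cost of not knowing the distance is (11), and (18) shows that the optimal run lengths are essentially unique. The cost is bounded, in contrast with the logarithmic factor needed for arbitrary completion time distributions [4]. It becomes infinite if the protocol keeps track only of the time since the last reset.

In one dimension, geometric thresholds improve on the scale-free rate of Ref. [10], and (27) limits what any other protocol could gain. Our quadratures put the remaining gap at about one part in a thousand. Whether geometric thresholds are exactly optimal is open. It would also be interesting to include return times, and to determine the corrections to (11) at finite $L/a$.

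## Appendix A: Uniform hitting estimate

Here we prove (7). The hitting time $\tau_0$ without resetting has the standard transform [16]
$$\mathbb Ee^{-z\tau_0/\lambda}=\Big(\frac{\lambda_0}\lambda\Big)^{\nu/2}\frac{K_\nu(2\sqrt z)}{K_\nu\big(2\sqrt{z\lambda_0/\lambda}\big)}.\tag{A1}$$
As $x\to0$, the Bessel functions obey $K_0(x)\sim-\ln x$ and $K_\nu(x)\sim\frac12\Gamma(\nu)(x/2)^{-\nu}$ for $\nu>0$. Thus
$$N\,\mathbb Ee^{-z\tau_0/\lambda}\to2z^{\nu/2}K_\nu(2\sqrt z)=\int_0^\infty e^{-zu}h'(u)\,du.$$

Convergence of the Laplace transforms of positive measures for all $z>0$ implies convergence of their distribution functions at continuity points [17]. Hence $Np_\lambda(u\lambda)\to h(u)$; for $d=2$ this is Spitzer's limit law [18]. By monotonicity the convergence is locally uniform. It remains to control small and large $u$.

Let $u\le1$ and $L>2a$. The particle must first come within $L/2$ of the centre of the target, which requires a displacement of at least $L/2$ in that direction. The strong Markov property gives
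$$p_\lambda(u\lambda)\le\mathrm{erfc}\Big(\frac1{2\sqrt u}\Big)\,p_{\lambda/4}(\lambda).$$
Since $N(\lambda)p_{\lambda/4}(\lambda)$ stays bounded, $Np_\lambda(u\lambda)/u\to0$ as $u\to0$, uniformly for large $\lambda$.

Let $u\ge1$. For $d\ge3$ we have $p_\lambda\le(a/L)^{d-2}=\Gamma(\nu)/N$. For $d=2$, Markov's inequality and (A1) with $z=1/u$ give
$$p_\lambda(u\lambda)\le e\,\frac{K_0(2/\sqrt u)}{K_0\big(2\sqrt{\lambda_0/\lambda}\big)}.$$
In both cases $Np_\lambda(u\lambda)\le C\ln(2u)$ for large $\lambda$, with a constant $C$.

Together these bounds show that $Np_\lambda(u\lambda)/u\to f(u)$ uniformly on $(0,\infty)$. They also give $p_\lambda(Y\Theta)\le C\ln(2YN)/N\to0$. Hence $g_\lambda\sim p_\lambda$ uniformly for $t\le Y\Theta$, and (7) follows.

## Appendix B: Evaluation of the constants

*An upper bound in one dimension.* Take $\rho=1.6$ and write (21) as $\int_{-\infty}^\infty\phi(x)\,dx$, where
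$$\phi(x)=m(\rho^x)\prod_{j\ge1}q(\rho^{x-j}),\qquad m(u)=uq(u)+2\sqrt{u/\pi}\,e^{-1/u}-2[1-q(u)].$$
Values of the error function give the following table.

| $n$ | $q(\rho^n)$ | $\phi(n)$ | $n$ | $q(\rho^n)$ | $\phi(n)$ |
|---|---|---|---|---|---|
| −4 | 0.9997 | 0.1526 | 3 | 0.5153 | 1.0205 |
| −3 | 0.9958 | 0.2439 | 4 | 0.4193 | 0.7298 |
| −2 | 0.9763 | 0.3868 | 5 | 0.3377 | 0.4168 |
| −1 | 0.9264 | 0.5946 | 6 | 0.2701 | 0.1887 |
| 0 | 0.8427 | 0.8492 | 7 | 0.2151 | 0.0675 |
| 1 | 0.7364 | 1.0738 | 8 | 0.1709 | 0.0191 |
| 2 | 0.6232 | 1.1531 | | | |

For $n\le-5$ we use $\phi(n)\le\rho^n$, so these terms sum to less than $0.2544$.

Since $q,m\in\mathcal L$, the function $\ln\phi$ is concave. The integral of $\phi$ over $[n-\frac12,n+\frac12]$ is therefore at most $\phi(n)\sinh(\delta/2)/(\delta/2)$, where $\delta$ is any bound on $|(\ln\phi)'(n)|$. This derivative is at most $\ln\rho$, and it lies between the slopes of the two adjacent chords.

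We may thus take $\delta=0.57$ for $n\le4$ and $\delta=1.27$ for $5\le n\le7$. For $x\ge7$ we have $\phi(x)\le\phi(7)e^{-1.02(x-7)}$. Adding the three ranges gives
$$\mathcal T_+(\ln1.6)<6.46\times1.014+0.674\times1.07+0.041<7.32.$$

*Approximate values.* The remaining numbers are hand quadratures without rigorous error bounds. No proof above depends on them.

For $d=1$, the trapezoidal rule with step $b$ in $\ln u$ gives $\mathcal T_+\approx7.29,\ 7.156,\ 7.38$ at $\rho=\sqrt2,\ 1.6,\ 2$. At $\rho=1.6$ the same grid, with endpoint corrections in (22), gives $\mathcal T_-\approx7.151$. The two sides of the stationarity condition $k(b)=\kappa$ are then about $7.25$ and $7.21$, so this ratio is close to the minimizer.

For $d\ge2$, a change of variables in (10) gives
$$\mathcal T=\beta\int_0^\infty z^{-d/2-1}\exp\Big[-\beta\int_z^\infty\Gamma(\nu,x)\,x^{-d/2}dx\Big]dz,\qquad\beta=\tfrac d2c^{-d/2}.$$
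We used step $1/2$ in $\ln z$, with these results:

- For $d=2$: $f_{\max}\approx0.2815$, and $\mathcal T\approx4.95,\ 4.88,\ 4.91$ at $\beta=1,\ 1.2,\ 1.5$.
- For $d=3$: $f_{\max}\approx0.2937$, and $\mathcal T\approx4.34,\ 4.26,\ 4.27$ at $\beta=1.5,\ 2,\ 2.5$.

Quadratic interpolation in $\ln\beta$ gives the values quoted in Sec. IV.
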